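\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\calclayout
\swapnumbers

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\map}{map}
\newcommand{\nis}{\mathsf{nis}}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\bb}{\mathbb}
\newcommand{\cc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\w}{\wedge}
\newcommand{\uhom}{\underline{\Hom}}

\begin{document}

\title{Computing framed motives by counting components}
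\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Garkusha's motivic Atiyah--Hirzebruch spectral sequence, both for framed motives and for motivic Thom spectra. We filter framed correspondences by the number of connected components of the support. All layers after the first are stably trivial, because the diagonal of the circle is null-homotopic. The spectral sequence then comes from a sectionwise Postnikov tower, and for framed motives it converges integrally over every field. The same computation shortens the reconstruction of rational stable motivic homotopy theory from permutation-free framed correspondences.
\end{abstract}

\maketitle
\thispagestyle{empty}
\pagestyle{plain}

\section{Introduction}

Framed motives were constructed by Garkusha and Panin~\cite{GP1}, starting from Voevodsky's notes~\cite{Voe}. Garkusha and Neshitov~\cite{GN} extended them to motivic Thom spectra. For a large class of such spectra $E$, they express the stable motivic homotopy groups of $E$ through explicit presheaves of $S^1$-spectra. In~\cite{G} Garkusha obtains a motivic Atiyah--Hirzebruch spectral sequence (MATHSS)
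   $$E^2_{p,q}=H_E^{-p-n,-n}(U,\pi_q^s)\Longrightarrow\pi_{p+q+n,n}(E)(U),$$
which computes these groups from framed motivic cohomology with coefficients in the stable stems. Our aim is a short proof of this result in both of its forms~\cite[Theorems~3.3 and~3.5]{G}. They appear below as Theorems~\ref{mathss} and~\ref{thom}.

The proof in~\cite{G} builds on that of the Linearisation Theorem of Garkusha, Neshitov and Panin~\cite[Appendix~B]{GNP}. The $\Gamma$-space of framed correspondences is covered by representable $\Gamma$-spaces, and a Mayer--Vietoris induction over finite subfamilies compares it with a wedge. From this one deduces that framed correspondences are exact in the coefficient spectrum and that they transport Adams resolutions. A Thom spectrum is treated through its layers, and convergence is obtained from a tower of $\bb A^1$-local spectra.

We replace the covering by a single filtration, the one given by the number of components of the support. On a pointed set $K$ its $r$-th layer is a wedge of copies of $K^{\w r}$. For $r\geq2$ this functor sends every spectrum to a spectrum with null-homotopic structure maps. The result is an isomorphism of presheaves
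   $$\bb ZF^E(Y)\otimes\pi_qN\cong\pi_q\Fr^E(Y,N)$$
for every spectrum $N$ (Corollary~\ref{presheaves}). The required tower is therefore the Postnikov tower of $\Fr^E(Y,N)$, followed by the Suslin construction, and it converges by Nisnevich cohomological dimension. No induction over subfamilies and no separate exactness theorem are needed. The construction and the convergence do not use $\bb A^1$-invariance either. For this reason the spectral sequence for framed motives exists integrally over imperfect fields, where~\cite{G} inverts the characteristic.

In Section~\ref{rational} we apply the same computation to the reconstruction theorem~\cite[Theorems~5.5 and~5.6]{G}. There the two categories are compared after motivic localization, using the Suslin complex and a cancellation theorem for permutation-free correspondences. We observe that they already agree before any localization.

Apart from the integral refinement just mentioned, the main statements are Garkusha's, and the tools are classical. Filtration by cardinality is standard for labelled configuration spaces~\cite{May}; see~\cite{AL} for related filtrations of $\Gamma$-spaces. The stable triviality of smash powers is a basic fact of Goodwillie calculus~\cite{Goo}. The group $L(G)$ below is the usual presentation of $\pi_0$ of a $\Gamma$-space~\cite{Sch99}. The use of Postnikov towers goes back to Maunder~\cite{Mau} and is also the starting point of~\cite{G}.

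We invoke no result of~\cite{G} or~\cite{GNP}. The only fact about framed correspondences needed to construct the spectral sequence is Voevodsky's Lemma. As in~\cite{G}, we quote strict homotopy invariance to see that the tower is $\bb A^1$-local, and the fibrant resolution theorem of~\cite{GN} to identify the abutment with the homotopy groups of $E$. These inputs are stated where they are used.

\subsubsection*{Notation.}
The following symbols are fixed.
\vspace{0.08in}

\begin{tabular}{l|l}
$k$, $e$, $\pt$ & an arbitrary field, its exponential characteristic, its spectrum\\
$\Lambda$ & $\bb Z$ if $k$ is perfect, and $\bb Z[1/e]$ otherwise\\
$\Sm_k$ & smooth separated $k$-schemes of finite type\\
$\sigma:\bb P^{\w1}\to T$ & the canonical map of pointed sheaves $(\bb P^1,\infty)\to\bb A^1/\bb G_m$\\
$\bb G$ & the simplicial cone of the unit section $\pt_+\to\bb G_{m+}$\\
$\bb S$, $\pi_q^s$ & the classical sphere spectrum and its homotopy groups
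\end{tabular}
\vspace{0.08in}

\noindent Sheaves are Nisnevich sheaves on $\Sm_k$. Unless stated otherwise, a spectrum is an $S^1$-spectrum of pointed simplicial sets. We write $HC$ for the Eilenberg--Mac~Lane spectrum of a group or a complex $C$.

\section{Framed correspondences and their components}\label{components}

In this section we compute the homotopy groups of the spectra attached to framed correspondences. Connectedness of supports is not preserved by base change, so we begin with a comparison map that is natural for all $\Gamma$-sets.

A \emph{$\Gamma$-set} is a functor $G$ from finite pointed sets to pointed sets with $G(*)=*$. It extends to all pointed sets by filtered colimits, to pointed simplicial sets degreewise, and to spectra by $G(N)_n=G(N_n)$; see~\cite[Section~4]{BF}. The structure maps of $G(N)$ are
   $$G(N_n)\w S^1\to G(N_n\w S^1)\to G(N_{n+1}),$$
where the first arrow sends $x\w t$ to the image of $x$ under $G(a\mapsto a\w t)$.

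Let $\nabla,p_1,p_2:2_+\to1_+$ be the fold map and the two projections. Writing $\wt{\bb Z}[-]$ for the reduced free Abelian group, put
   $$L(G)=\wt{\bb Z}[G(1_+)]\big/\langle\,\nabla y-p_1y-p_2y\mid y\in G(2_+)\,\rangle.$$
An element $c\in G(1_+)$ defines a natural map $K\to G(K)$, hence a map of spectra $c:N\to G(N)$. Likewise $y\in G(2_+)$ defines a map $N\times N\to G(N)$. Its restrictions to the diagonal and to the two axes are $\nabla y$, $p_1y$ and $p_2y$. Since $(x,x)=(x,0)+(0,x)$ in $\pi_q(N\times N)$, we get a well-defined homomorphism
   \begin{equation}\label{theta}
    \theta:L(G)\otimes\pi_qN\longrightarrow\pi_qG(N),\qquad c\otimes x\longmapsto c_*(x).
   \end{equation}
It is natural in $G$ and $N$, and both sides commute with filtered colimits in $G$.

The following lemma is proved in~\cite[Section~3]{GP1}.

\begin{lem}[Voevodsky]\label{voev}
Let $X,Y\in\Sm_k$, let $X'\subset X$ be closed and let $V\subset Y$ be open. Maps of pointed sheaves $X/X'\to Y/V$ correspond naturally to triples $(Z,W,\phi)$ up to refinement of $W$. Here the \emph{support} $Z$ is closed in $X$ and misses $X'$, $W$ is an \'etale neighbourhood of $Z$, and $\phi:W\to Y$ satisfies $\phi^{-1}(Y-V)=Z$.
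\end{lem}

Consider the $\Gamma$-set
   \begin{equation}\label{gamma}
    G(K)=\Hom(X/X',\,Y/V\w K).
   \end{equation}
We have $Y/V\w K=(\bigsqcup_{K\setminus*}Y)/(\bigsqcup_{K\setminus*}V)$, and the germ along $Z$ of a map $W\to K\setminus*$ is the same as a locally constant function on $Z$. So Lemma~\ref{voev} gives the following description. An element of $G(K)$ is a correspondence $c\in G(1_+)$ together with a labelling of the finitely many connected components of its support by elements of $K\setminus*$. A pointed map $K\to K'$ changes the labels and deletes the components whose labels go to $*$.

In particular, the relations in $L(G)$ say exactly that a correspondence is the sum of its components. Thus $L(G)=\wt{\bb Z}[F]$, where $F\subset G(1_+)$ consists of the correspondences with connected or empty support. This is the usual group of linear correspondences.

\begin{thm}\label{key}
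For the $\Gamma$-set~\eqref{gamma}, the map $\theta$ is an isomorphism for every spectrum $N$ and every $q\in\bb Z$.
\end{thm}

\begin{proof}
Let $G_r(K)\subset G(K)$ consist of the elements whose support has at most $r$ components. Pointed maps can only delete components, so the $G_r$ form an exhaustive filtration of $G$ by $\Gamma$-subsets. The description above gives, naturally in $K$,
   $$G_1(K)=F\w K,\qquad G_r(K)/G_{r-1}(K)=\bigvee_cK^{\w r},$$
where $c$ runs over the correspondences with exactly $r$ components, ordered once and for all.

Hence $G_r(N)/G_{r-1}(N)$ is a wedge of copies of the spectrum with spaces $N_n^{\w r}$ and structure maps
   $$N_n^{\w r}\w S^1\xrightarrow{\ \mathrm{id}\w\mathrm{diagonal}\ }N_n^{\w r}\w(S^1)^{\w r}\cong(N_n\w S^1)^{\w r}\longrightarrow N_{n+1}^{\w r}.$$
For $r\geq2$ the diagonal $S^1\to S^r$ is null-homotopic after realization, so all stable homotopy groups of this spectrum vanish. By the long exact sequences and passage to the union, the inclusion $F\w N=G_1(N)\to G(N)$ is a stable equivalence. On $\pi_q(F\w N)=\wt{\bb Z}[F]\otimes\pi_qN$ it induces $\theta$.
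\end{proof}

\begin{dfn}[see~\cite{GN,G}]\label{frE}
A $T$-spectrum $E$ is a \emph{Thom spectrum} if each $E_n$ is a sequential colimit of sheaves $E_{n,i}=V_{n,i}/(V_{n,i}-Z_{n,i})$, with $Z_{n,i}$ smooth and closed in $V_{n,i}\in\Sm_k$. For $U,X\in\Sm_k$, a closed subset $Z\subset X$ and $Y=X/(X-Z)$, put
   $$\Fr_n^E(U,Y)=\Hom(U_+\w\bb P^{\w n},Y\w E_n),\qquad\Fr^E(U,Y)=\colim_n\Fr_n^E(U,Y).$$
The transition maps are given by $-\w\sigma$ and the bonding maps of $E$. The groups of \emph{linear $E$-framed correspondences} are
   $$\bb ZF^E_n(U,Y)=L(\Fr^E_n(U,Y\w-)),\qquad\bb ZF^E(U,Y)=\colim_n\bb ZF_n^E(U,Y).$$
We write $\bb ZF^E(Y)$ for the presheaf $\bb ZF^E(-,Y)$. For a spectrum $N$, let $\Fr^E(Y,N)$ be the presheaf whose value at $U$ is the $\Gamma$-set $\Fr^E(U,Y\w-)$ evaluated on $N$.
\end{dfn}

\begin{cor}\label{presheaves}
There are isomorphisms of presheaves $\bb ZF^E(Y)\otimes\pi_qN\cong\pi_q\Fr^E(Y,N)$, natural in $Y$ and $N$. The same holds at each finite level $n$.
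\end{cor}

\begin{proof}
The sheaf $U_+\w\bb P^{\w n}$ is a finite colimit of representables, so maps out of it commute with the colimit over $i$. This sheaf and $Y\w E_{n,i}$ have the forms required in Lemma~\ref{voev}. Thus $\Fr_n^E(U,Y\w-)$ and $\Fr^E(U,Y\w-)$ are filtered colimits of $\Gamma$-sets of the form~\eqref{gamma}. Apply Theorem~\ref{key} and the naturality of $\theta$.
\end{proof}

\section{MATHSS from the Postnikov tower}\label{tower}

We now pass from Corollary~\ref{presheaves} to the spectral sequences. Two standard operations on a presheaf of spectra $\cc F$ are involved.

The first is the Suslin construction $C_*\cc F(U)=|\cc F(U\times\Delta_k^\bullet)|$. It is a homotopy colimit~\cite[Chapter~XII]{BK}, so it preserves sectionwise equivalences, cofibre sequences and connectivity. For a presheaf of Abelian groups $B$ it takes $HB$ to $H(C_*B)$.

The second is the stable local fibrant replacement $\cc F^f$. It preserves cofibre sequences, and $\pi_p(HC)^f(U)=H^{-p}_{\nis}(U,C_{\nis})$ for a complex of presheaves $C$. The descent spectral sequence~\cite[Chapter~6]{Jar} and the bound $\dim U$ on Nisnevich cohomological dimension~\cite[Proposition~3.1.8]{MV} give
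   \begin{equation}\label{bound}
    \pi_t\cc F=0\ \text{ for }t<q\quad\Longrightarrow\quad\pi_m\cc F^f(U)=0\ \text{ for }m<q-\dim U.
   \end{equation}
We call $\cc F$ \emph{$\bb A^1$-local} if $\cc F^f(U)\to\cc F^f(U\times\bb A^1)$ is an equivalence for all $U$.

\begin{dfn}[see~\cite{GN,G}]\label{motives}
Let $E$ and $Y$ be as in Definition~\ref{frE}. The \emph{$E$-framed motive} of $Y$ with coefficients in a spectrum $N$ and its \emph{linear} version with coefficients in a group $A$ are
   $$M_E(Y,N)=C_*\Fr^E(Y,N),\qquad LM_E(Y,A)=H(C_*\bb ZF^E(Y)\otimes A).$$
We also allow $Y$ to be a simplicial object with terms of the form $X/(X-Z)$, such as $\bb G^{\w w}$. In that case $C_*$ includes realization in the additional simplicial direction.
\end{dfn}

The next lemma is a standard verification (compare~\cite{GP1,GN}). It is used only for part~(2) of Theorem~\ref{mathss}.

\begin{lem}\label{strict}
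The homology sheaves of $C_*\bb ZF^E(Y)\otimes A\otimes\Lambda$ are strictly $\bb A^1$-invariant.
\end{lem}

\begin{proof}
The strict homotopy invariance theorem says the following. If $B$ is an $\bb A^1$-invariant presheaf on the category $\bb ZF_*(k)$ of linear framed correspondences, and each $\sigma_U=U_+\w\sigma$ acts invertibly on $B(U)$, then $(B\otimes\Lambda)_{\nis}$ is strictly $\bb A^1$-invariant. See~\cite{GP2,DP,DKO} for perfect fields and~\cite[Theorem~A]{G26} for imperfect ones.

Nisnevich cohomology commutes with filtered colimits, so we may assume that $E_{j+m}=E_j\w T^m$ for some $j$ and all $m\geq0$. A framed correspondence from $U'$ to $U$ then acts on $\bb ZF^E_{j+m}(-,Y)$ by precomposition, its coordinates being inserted just before the last $m$. This action is additive and commutes with stabilization. Hence the homology presheaves of our complex are $\bb A^1$-invariant $\bb ZF_*(k)$-presheaves.

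The action of $\sigma_U$ differs from stabilization by conjugation with a cyclic permutation of the last $m+1$ coordinates. For even $m$ this permutation is a product of elementary matrices, so a morphism $\bb A^1\to SL_{m+1}$ joins it to the identity. By Lemma~\ref{voev}, $SL_{m+1}$ acts on correspondences by conjugation in these coordinates. We obtain an $\bb A^1$-homotopy which is natural in $U$ and $Y$. Thus $\sigma_U$ acts as the identity on homology.
\end{proof}

\begin{thm}[MATHSS for framed motives]\label{mathss}
Let $k$ be any field and let $E$ and $Y$ be as in Definition~\ref{motives}. Let $N$ be a connective spectrum with Postnikov tower $\cdots\to N^1\to N^0=N$, where $N^q$ is the $(q-1)$-connected cover.

$(1)$ For $q\geq0$ the presheaf $M_E(Y,N^q)$ is sectionwise, hence locally, $(q-1)$-connected. There is a sectionwise cofibre sequence
   $$M_E(Y,N^{q+1})\longrightarrow M_E(Y,N^q)\longrightarrow LM_E(Y,\pi_qN)[q].$$

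$(2)$ After tensoring with $\Lambda$, all terms of these sequences are $\bb A^1$-local.

$(3)$ There is a strongly convergent spectral sequence, natural in $U\in\Sm_k$,
   $$E^2_{p,q}=H^{-p}_{\nis}\bigl(U,(C_*\bb ZF^E(Y)\otimes\pi_qN)_{\nis}\bigr)\Longrightarrow\pi_{p+q}\bigl(M_E(Y,N)^f(U)\bigr).$$
\end{thm}

\begin{proof}
(1) By Corollary~\ref{presheaves}, $\Fr^E(Y,N^q)$ has no homotopy presheaves below degree $q$, and
   $$\Fr^E(Y,N^{q+1})\to\Fr^E(Y,N^q)$$
is an isomorphism on $\pi_t$ for $t>q$. So the cofibre has a single homotopy presheaf, namely $\bb ZF^E(Y)\otimes\pi_qN$ in degree $q$. It is therefore canonically equivalent to $H(\bb ZF^E(Y)\otimes\pi_qN)[q]$. For simplicial $Y$ we read this as a statement about presheaves on $\Sm_k\times\Delta$. Now apply $C_*$.

(3) Consider the exact couple of the tower of spectra $\cc X^q=M_E(Y,N^q)^f(U)$, $q\geq0$. By (1), the group $\pi_{p+q}$ of its $q$-th layer is the stated $E^2_{p,q}$. By (1) and~\eqref{bound},
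   \begin{equation}\label{vanish}
    \pi_m\cc X^q=0\qquad\text{for }q>m+\dim U.
   \end{equation}
In each degree only finitely many stages of the tower contribute. Hence the pages stabilize to the graded pieces of a finite filtration of $\pi_m\cc X^0$.

(2) Tensor everything with $\Lambda$. The layers are $\bb A^1$-local by Lemma~\ref{strict} and the descent spectral sequence. Hence so is the cofibre of $M_E(Y,N^r)\to M_E(Y,N^q)$ for every $r>q$. Fix $U$ and $m$. By~\eqref{vanish}, for large $r$ the local replacements of this cofibre and of $M_E(Y,N^q)$ have the same $\pi_m$ on $U$ and on $U\times\bb A^1$. So $M_E(Y,N^q)$ is $\bb A^1$-local.
\end{proof}

\begin{dfn}[see~\cite{G}]
For an Abelian group $A$ and $w\in\bb Z$ put
   $$A^E(w)=\begin{cases}(C_*\bb ZF^E(\bb G^{\w w})\otimes A)_{\nis}[-w],&w\geq0,\\
                         \uhom(\bb G^{\w|w|},A^E(0))[-w],&w<0.\end{cases}$$
The shift is cohomological and the internal Hom is derived. The \emph{$E$-framed motivic cohomology} of $U$ is $H_E^{p,w}(U,A)=H^p_{\nis}(U,A^E(w))$. We also put
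   $$\pi_{p,n}(E)(U)=SH(k)(U_+\w S^{p-n}\w\bb G^{\w n},E),$$
and write $\pi^{\bb A^1}_{p,n}(E)$ for the associated sheaf.
\end{dfn}

A Thom spectrum has \emph{bounding constant $d\leq1$} if each $Z_{n,i}$ has codimension at least $n$. A symmetric one has \emph{contractible alternating group action} if even permutations act on each $E_n$ by maps $\bb A^1$-homotopic to the identity. The motivic sphere spectrum $S_T$ and $MGL$ have both properties.

Let $E$ have both properties. If $k$ is perfect, then by~\cite[Theorem~9.13]{GN} the spectra $M_E(\bb G^{\w w},\bb S)^f$, $w\geq0$, form a motivically fibrant bispectrum representing $E$. Hence there are equivalences with mapping spectra, natural in $U$,
   \begin{equation}\label{resolution}
    M_E(\bb G^{\w w},\bb S)^f(U)\otimes\Lambda\simeq\map_{SH(k)}(U_+,\bb G^{\w w}\w E)\otimes\Lambda,\qquad w\geq0.
   \end{equation}
They hold for imperfect $k$ as well, because neither side changes under base change to the perfect closure. For the left side this is the perfection theorem for $E$-framed motives~\cite[Section~5]{G26}. For the right side it is~\cite[Corollary~2.1.5]{EK}.

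\begin{thm}[MATHSS for motivic Thom spectra]\label{thom}
Let $E$ be a symmetric Thom spectrum with bounding constant $d\leq1$ and contractible alternating group action. For every $n\in\bb Z$ and $U\in\Sm_k$ there is a strongly convergent spectral sequence
   $$E^2_{p,q}=H_E^{-p-n,-n}(U,\pi_q^s\otimes\Lambda)\Longrightarrow\pi_{p+q+n,n}(E)(U)\otimes\Lambda.$$
It induces a strongly convergent spectral sequence of Nisnevich sheaves
   $$E^2_{p,q}=H^{-p-n}\bigl((\pi_q^s\otimes\Lambda)^E(-n)\bigr)\Longrightarrow\pi^{\bb A^1}_{p+q+n,n}(E)\otimes\Lambda.$$
\end{thm}

\begin{proof}
For $n\leq0$ take $Y=\bb G^{\w(-n)}$ and $N=\bb S$ in Theorem~\ref{mathss}(3), tensor with $\Lambda$, and use~\eqref{resolution} with $w=-n$.

For $n>0$ apply $\uhom(\bb G^{\w n},(-)^f)\otimes\Lambda$ to the tower of Theorem~\ref{mathss}(1) with $Y=\pt_+$ and $N=\bb S$. The value of $\uhom(\bb G^{\w n},\cc F^f)$ at $U$ is a natural direct summand of $\cc F^f(U\times\bb G_m^n)$. So~\eqref{vanish} holds for the new tower with $\dim U+n$ in place of $\dim U$, and its spectral sequence converges strongly. The group $\pi_{p+q}$ of the $q$-th layer is
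   $$H^{-p}_{\nis}\bigl(U,\uhom(\bb G^{\w n},(\pi_q^s\otimes\Lambda)^E(0))\bigr)=H_E^{-p-n,-n}(U,\pi_q^s\otimes\Lambda).$$
The abutment is identified by~\eqref{resolution} with $w=0$.

In both cases the vanishing range depends only on $n$ and $\dim U$, so it is uniform on the small Nisnevich site of $U$. Since sheafification is exact, the statement for sheaves follows.
\end{proof}

\section{Rational reconstruction before localization}\label{rational}

This section gives a second application of Corollary~\ref{presheaves}. The field $k$ is arbitrary and $E$ is a commutative symmetric Thom ring spectrum. We work with stable $\infty$-categories~\cite{Lur}; the triangulated categories of~\cite{G} are their homotopy categories.

\begin{dfn}[see~\cite{G23,G}]
By~\cite[Theorem~5.2]{G23} the symmetric spectra
   $$\cc O^E(X,Y)_n=\Fr_n^E(X,Y_+\w S^n),\qquad X,Y\in\Sm_k,$$
with $\Sigma_n$ acting by conjugation, form a symmetric monoidal spectral category. Its derived category of modules $D(\cc O^E)$ is compactly generated by the representables $h_X$. Their mapping spectra are the $\cc O^E(X,Y)$, and $h_X\otimes h_Y=h_{X\times Y}$. Localizing at Nisnevich squares and at the maps $h_{X\times\bb A^1}\to h_X$ gives $DE^{\eff}(k)$. Inverting $\bb G$ in the sense of~\cite{Hov,Rob} then gives $DE(k)$.

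The category $\wt{\bb Q}F^E(k)$ of \emph{rational permutation-free correspondences} is obtained from $\cc O^E$ by taking the true (that is, derived) $\pi_0$ and tensoring with $\bb Q$. Localizing the derived category of Nisnevich sheaves on $\wt{\bb Q}F^E(k)$ at the $\bb A^1$-projections gives $DM_E^{\eff}(k)_{\bb Q}$. Inverting $\bb G$ gives $DM_E(k)_{\bb Q}$. For $E=S_T$ the subscript is written $fr$.
\end{dfn}

\begin{lem}\label{discrete}
The rational true homotopy groups of $\cc O^E(X,Y)$ vanish outside degree zero, and
   $$\wt{\bb Q}F^E(X,Y)=\colim_n\bigl(\bb ZF_n^E(X,Y_+)\otimes\bb Q\bigr)_{\Sigma_n}.$$
\end{lem}

\begin{proof}
Put $G^{(n)}=\Fr_n^E(X,Y_+\w-)$. The diagonal is cofinal in the double sequence $\pi_{q+m}G^{(n)}(S^m)$. So by Corollary~\ref{presheaves} the naive group $\pi_q\cc O^E(X,Y)$ is
   $$\colim_n\pi_qG^{(n)}(\bb S)=\bb ZF^E(X,Y_+)\otimes\pi_q^s.$$
By Serre's finiteness theorem it vanishes rationally for $q\ne0$.

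The rational true homotopy groups of a symmetric spectrum are the coinvariants of the rational naive ones under the monoid of injective self-maps of $\{1,2,\dots\}$; see~\cite[Section~5, Example~5.7]{Sch08}. On a class from level $n$ an injection acts through its restriction to $\{1,\dots,n\}$, so it acts as some finite permutation does. In degree zero a permutation acts on correspondences by conjugation, since the sign in the definition of the action cancels its degree on the sphere. This gives the formula.
\end{proof}

\begin{thm}[Reconstruction]\label{reconstr}
There are symmetric monoidal equivalences
   $$DE^{\eff}(k)\otimes\bb Q\simeq DM_E^{\eff}(k)_{\bb Q},\qquad DE(k)\otimes\bb Q\simeq DM_E(k)_{\bb Q}.$$
If $E$ has bounding constant $d\leq1$ and contractible alternating group action, these categories are equivalent to $\Mod^{\eff}_{SH(k)}E\otimes\bb Q$ and $\Mod_{SH(k)}E\otimes\bb Q$ respectively. In particular, $SH(k)\otimes\bb Q\simeq DM_{fr}(k)_{\bb Q}$.
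\end{thm}

\begin{proof}
Write $\cc A=\wt{\bb Q}F^E(k)$. By Lemma~\ref{discrete}, the full subcategory of $D(\cc O^E)\otimes\bb Q$ on the objects $h_X\otimes\bb Q$ is the ordinary symmetric monoidal category $\cc A$. It is closed under finite sums, because $\bb ZF_n^E(U,-)$ takes disjoint unions to direct sums. Its inclusion therefore extends to a colimit-preserving symmetric monoidal functor on the derived category of additive presheaves,
   \begin{equation}\label{morita}
    D(\mathrm{Pre}(\cc A))\longrightarrow D(\cc O^E)\otimes\bb Q.
   \end{equation}
This functor matches the compact generators. By Lemma~\ref{discrete} it preserves the mapping spectra between them, so it is an equivalence.

We next check that localizing the left side at Nisnevich squares gives the derived category of sheaves. A Nisnevich square with $W=U\times_XV$ yields the complex
   \begin{equation}\label{mv}
    0\to\cc A(-,W)\to\cc A(-,U)\oplus\cc A(-,V)\to\cc A(-,X)\to0.
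   \end{equation}
It is locally exact, by the following argument of Voevodsky~\cite{Voe} (also used in~\cite[Section~5]{G}). Let $S$ be henselian local and let $c:S_+\w\bb P^{\w n}\to E_{n,i}$ have nonempty connected support. This support is finite over $S$, hence local, so the henselization $S_c$ of $\bb A^n_S$ along it is henselian local. By Lemma~\ref{voev}, the linear correspondences $S_+\w\bb P^{\w n}\to X_+\w E_{n,i}$ form the group $\bigoplus_c\bb Z[X(S_c)]$. On $S_c$ the square becomes a pushout of sets along an injection, so these groups form a short exact sequence. Exactness survives the colimit over $i$, rational $\Sigma_n$-coinvariants and the colimit over $n$.

Let $\ell$ be the localization at the complexes~\eqref{mv}. By their local exactness, $C\to\ell C$ is a local quasi-isomorphism for every $C$. The complex $\ell C$ has the Brown--Gersten property, so it computes the Nisnevich hypercohomology of $C$~\cite[Section~3.1]{MV}. Thus $\ell$ inverts exactly the local quasi-isomorphisms. Moreover, $H_0(\ell B)=B_{\nis}$ for an $\cc A$-presheaf $B$. So sheafification lifts to an exact left adjoint of the inclusion of $\cc A$-sheaves, and the localization is the derived category of $\cc A$-sheaves.

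The remaining steps on both sides of~\eqref{morita} are $\bb A^1$-localization and inversion of $\bb G$. They correspond to each other and commute with rationalization. This proves the two displayed equivalences.

Finally, under the additional hypotheses on $E$, the categories $DE^{\eff}(k)$ and $DE(k)$ are equivalent after inverting $e$ to effective $E$-modules and to all $E$-modules respectively. This is~\cite[Corollaries~6.13 and~6.9]{G23} for perfect fields and~\cite[Theorems~6.3 and~6.5]{G26} in general, and it is the same input as in~\cite{G}.
\end{proof}

\end{document}
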